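\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\la{\lambda}
\def\vep{\varepsilon}
\def\vph{\varphi}
\def\wt#1{\widetilde{#1}}

\title{A short proof of exact boundary controllability for 1-D quasilinear hyperbolic systems with a vanishing characteristic speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coron, Glass and Wang proved that a quasilinear hyperbolic system is locally exactly controllable from the boundary near an equilibrium with a zero characteristic speed, provided that this speed can be made nonzero by moving along the other eigenvector fields. We give a short proof of their theorem which uses only the local theory of the Cauchy problem on the line. One such Cauchy problem moves a nearly constant state by one step of Euler's polygon method, and we iterate this step. No reference trajectory, simple wave or stability estimate is needed, and $C^1$ coefficients suffice.
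\end{abstract}

{\bf Keywords:}\quad Quasilinear hyperbolic system, vanishing characteristic speed, exact boundary controllability, Euler polygon

{\bf 2020 MR Subject Classification:}\quad 35L50, 93B05, 93C20

\section{Introduction and main results}

Classical solutions of a one-dimensional quasilinear hyperbolic system can be controlled from the boundary near any equilibrium where no characteristic speed is zero \cite{Cirina,LiRao}. When a speed is identically zero, one can add internal controls \cite{LiYuL} or control only part of the state \cite{WangYu}, and boundary controllability may fail \cite{HuWang}. For speeds that vanish only at some states, Gugat \cite{Gugat} connected steady states of the Saint-Venant equations, and Glass \cite{Glass} treated $BV$ solutions of isentropic gas dynamics. A recent study of $BV$ entropy solutions which allows zero speeds is \cite{ZLH}. For $C^1$ solutions of general systems, the basic result is due to Coron, Glass and Wang \cite{CGW}. The purpose of this paper is to prove it in a simpler way.

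Let $L>0$, let $\Omega\subset\R^n$ be open and let $A\in C^1(\Omega;\R^{n\times n})$. We study
\begin{equation}\label{sys}
u_t+A(u)u_x=0,\qquad (t,x)\in[0,T]\times[0,L].
\end{equation}
As in \cite{CGW}, no boundary condition is imposed: the controls are the traces of the solution. We fix $u^*\in\Omega$ and suppose that the eigenvalues of $A(u^*)$ are real and satisfy, for some index $m$,
\begin{equation}\label{eig}
\la_1(u^*)<\cdots<\la_m(u^*)=0<\cdots<\la_n(u^*).
\end{equation}
After shrinking $\Omega$, the eigenvalues $\la_i(u)$ are real, distinct and of class $C^1$ on $\Omega$, only $\la_m$ can vanish, and there are $C^1$ left and right eigenvectors with
\begin{equation}\label{lr}
l_i(u)A(u)=\la_i(u)l_i(u),\quad A(u)r_i(u)=\la_i(u)r_i(u),\quad l_i(u)r_j(u)=\delta_{ij}.
\end{equation}
The hypothesis introduced in \cite{CGW} is the following.
\begin{itemize}
\item[{\bf (H)}:] For every $\vep>0$ there is a control $\alpha=(\alpha_j)_{j\ne m}\in L^\infty(0,1;\R^{n-1})$, with $\|\alpha\|_{L^\infty}\le\vep$, for which the solution of
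\begin{equation}\label{ode}
\frac{dz}{ds}=\sum_{j\ne m}\alpha_j(s)r_j(z),\qquad z(0)=u^*,
\end{equation}
has $\la_m(z(1))\neq0$.
\end{itemize}

\begin{thm}[Coron--Glass--Wang]\label{main}
Assume \eqref{eig} and {\rm (H)}. For every $\delta>0$ there are $T>0$ and $\nu>0$ with the following property. Whenever $\vph,\psi\in C^1([0,L];\R^n)$ satisfy
\[
\|\vph-u^*\|_{C^1([0,L])}\le\nu,\qquad \|\psi-u^*\|_{C^1([0,L])}\le\nu,
\]
system \eqref{sys} has a solution $u\in C^1([0,T]\times[0,L];\R^n)$ such that
\[
u(0,\cdot)=\vph,\qquad u(T,\cdot)=\psi,\qquad
\|u(t,\cdot)-u^*\|_{C^1([0,L])}\le\delta\quad\forall t\in[0,T].
\]
\end{thm}

\begin{rem}
The theorem is proved in \cite{CGW} for $A\in C^2$, with a remark that $A\in C^1$ could also be treated. The proof below covers $A\in C^1$ directly.
\end{rem}

The proof in \cite{CGW} follows the return method \cite{Coron92}. It approximates $\alpha$ in the weak-$*$ topology by controls with one active component at a time. Each piece is realized by a $C^2$ simple wave, and the waves are assembled into a reference trajectory through a state where no speed vanishes. This trajectory is shown to be stable in $C^1$, and the theorem of Li and Rao \cite{LiRao} is applied at that state.

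We keep from \cite{CGW} the plan of passing through a state where no speed vanishes, but we reach it differently. Suppose that the data on $[0,L]$ are almost equal to a constant $a$. Extend them to the line so that they are almost equal to $a+q$ far away, where $q$ is a small combination of the $r_j(a)$, $j\ne m$, and wait. The solution on $[0,L]$ becomes $a+q$, up to a quadratic error. This is one step of Euler's method for \eqref{ode}, so that $N$ steps lead to $z(1)+O(1/N)$. Each step may multiply the slope of the data by a constant. This loss is harmless, because \eqref{sys} is invariant under dilations of $(t,x)$ and we may let the durations of the steps decrease geometrically.

Extending the data and restricting the solution of a Cauchy problem is an old device in control theory, see for instance \cite{Littman}. Slow motion along a path of equilibria is the idea behind quasi-static deformations \cite{Coron02,CoronTrelat}. The final exact steering is the method of Cirin\`a \cite{Cirina} and Li and Rao \cite{LiRao}, which exchanges $t$ and $x$. We include its proof, so that the only result quoted is the local existence and uniqueness theorem.

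From now on $u^*=0$, which is no restriction. We write $\|f\|_\infty=\sup|f|$ and $\|f\|_{C^1}=\|f\|_\infty+\|f'\|_\infty$, the suprema being taken over the domain of $f$, and $B(a,R)$ is a closed ball. Solutions are always of class $C^1$. Two solutions on consecutive time intervals which agree at the common time form a single solution: there $u_x$ agrees, and hence so does $u_t=-A(u)u_x$.

In Section 2 we steer small data close to $z(1)$. Theorem \ref{main} is proved in Section 3, and Section 4 recalls two examples.

\section{Construction of the Euler polygon}

We first state the classical local theorem for the Cauchy problem, see \cite{Douglis,HW}, \cite[Chapter 1]{LiYuW} or \cite[Chapter 3]{Bressan}.

\begin{thm}\label{cauchy}
Let $M$ be a $C^1$ matrix-valued function near $u^0\in\R^n$, and let $M(u^0)$ have $n$ distinct real eigenvalues. There are $R,\theta,K,\Lambda>0$, with $B(u^0,2R)$ contained in the domain of $M$, such that the following holds for the system $u_t+M(u)u_x=0$.
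\begin{itemize}
\item[\rm(i)] If $\mu>0$ and $f\in C^1(\R;B(u^0,R))$ satisfies $\|f'\|_\infty\le\mu$, there is a solution on $[-\theta/\mu,\theta/\mu]\times\R$, with values in $B(u^0,2R)$, such that
\[
u(0,\cdot)=f,\qquad |u_t|+|u_x|\le K\mu .
\]
\item[\rm(ii)] Two solutions on a triangle $\{t\ge0,\ |x-x_0|+\Lambda t\le\ell\}$, with values in $B(u^0,2R)$, are equal if they are equal for $t=0$.
\end{itemize}
\end{thm}

For $\mu=1$, part (i) is the usual statement that the existence time and the $C^1$ bound are uniform for data bounded in $C^1$. For general $\mu$, take the solution $U$ with data $f(\cdot/\mu)$ and set $u(t,x)=U(\mu t,\mu x)$. In part (ii), $\Lambda$ is a bound for the characteristic speeds.

Every $\vph\in C^1([0,L];\R^n)$ has an extension $\wt\vph\in C^1(\R;\R^n)$ with
\begin{equation}\label{ext}
\|\wt\vph'\|_\infty=\|\vph'\|_\infty,\qquad
\|\wt\vph-\vph(0)\|_\infty\le 2L\|\vph'\|_\infty .
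\end{equation}
Indeed, extend $\vph'$ to the continuous function that is affine on $[-L,0]$ and on $[L,2L]$ and zero outside $(-L,2L)$, and integrate.

In this section $R,\theta,K$ are the constants of Theorem \ref{cauchy} for $M=A$ and $u^0=0$. The functions $A,l_i,r_i$ are bounded and Lipschitz on $B(0,2R)$. The letter $C$ and the constants in $O(\cdot)$ depend only on $A$ and its eigenvectors on this ball and on $R,\theta,K$. The first proposition performs one Euler step.

\begin{prop}\label{step}
There are $C_1\ge1$ and $h_0\in(0,1]$ with the following property. Let $0<h\le h_0$, $\tau\ge L/h$, and $|\beta_j|\le h$ for $j\ne m$. Let $\vph\in C^1([0,L];\R^n)$ satisfy
\[
a:=\vph(0)\in B(0,R/2),\qquad \|\vph'\|_\infty\le h/\tau .
\]
Then \eqref{sys} has a solution on $[0,\tau]\times[0,L]$ with $u(0,\cdot)=\vph$ and
\begin{gather}
|u-a|\le C_1h,\qquad |u_x|\le C_1h/\tau,\label{step1}\\
\Big|u(\tau,0)-a-\sum_{j\ne m}\beta_jr_j(a)\Big|\le C_1h^2.\label{step2}
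\end{gather}
\end{prop}

\begin{proof}
Fix $\sigma>0$ such that $|\la_j|\ge\sigma$ on $B(0,R/2)$ for all $j\ne m$. Fix $\chi\in C^1(\R;[0,1])$ with $\chi(y)=0$ for $|y|\le\sigma/2$ and $\chi(y)=1$ for $|y|\ge\sigma$. Put
\[
q:=\sum_{j\ne m}\beta_jr_j(a),\qquad f(x):=\wt\vph(x)+\chi(x/\tau)\,q .
\]
Since $L/\tau\le h$, we have $f=\vph$ on $[0,L]$ if $h_0\le\sigma/2$, and \eqref{ext} gives
\begin{equation}\label{flat}
\|\wt\vph-a\|_\infty\le2h^2 .
\end{equation}
Hence $\|f-a\|_\infty\le C_0h$ and $\|f'\|_\infty\le C_0h/\tau$ for a constant $C_0$. Take $h_0$ so small that also $C_0h_0\le\min(R/2,\theta)$. Theorem \ref{cauchy}(i), with $\mu=C_0h/\tau$, yields a solution $u$ on $[0,\tau]\times\R$ with data $f$ and $|u_t|+|u_x|\le KC_0h/\tau$. Integrating the bound on $u_t$, we see that \eqref{step1} holds on all of $[0,\tau]\times\R$.

To prove \eqref{step2}, fix $i\in\{1,\dots,n\}$ and follow the straight line $x=\la_i(a)(t-\tau)$, which joins $(0,-\la_i(a)\tau)$ to $(\tau,0)$. Along it, by \eqref{lr} and \eqref{step1},
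\[
\frac{d}{dt}\big(l_i(a)u\big)=l_i(a)\big(u_t+\la_i(a)u_x\big)
=l_i(a)\big(A(a)-A(u)\big)u_x=O(h^2/\tau).
\]
Integrating over $[0,\tau]$ and using \eqref{flat}, we get
\[
l_i(a)\big(u(\tau,0)-a\big)=\chi(-\la_i(a))\,l_i(a)q+O(h^2)=l_i(a)q+O(h^2).
\]
The last equality holds for $i\ne m$ because $\chi(-\la_i(a))=1$, and for $i=m$ because $l_m(a)q=0$. Multiplying by $r_i(a)$ and summing over $i$ gives \eqref{step2}. It remains to restrict $u$ to $[0,\tau]\times[0,L]$.
\end{proof}

The second proposition iterates this step.

\begin{prop}\label{polygon}
Let $z$ solve \eqref{ode} on $[0,1]$, with $\|\alpha\|_{L^\infty}\le1$ and $\|z\|_\infty\le R/4$. For every $\eta>0$ there are $T_1,\nu>0$ such that, for each $\vph\in C^1([0,L];\R^n)$ with $\|\vph\|_{C^1}\le\nu$, system \eqref{sys} has a solution on $[0,T_1]\times[0,L]$ with $u(0,\cdot)=\vph$ and
\[
\|u(T_1,\cdot)-z(1)\|_{C^1}\le\eta,\qquad
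\|u(t,\cdot)\|_{C^1}\le\|z\|_\infty+\eta\quad\forall t\in[0,T_1].
\]
\end{prop}

\begin{proof}
Let $N$ be a large integer and let $h:=1/N\le\min(h_0,L)$. For $0\le k\le N$ set
\[
z_k:=z(kh),\qquad \tau_k:=C_1^{N-k}L/h,
\]
so that $\tau_k\ge L/h\ge1$. We take $\nu:=h/\tau_0$ and $T_1:=\tau_0+\dots+\tau_{N-1}$. For $k<N$ let
\[
\beta_j^k:=\int_{kh}^{(k+1)h}\alpha_j(s)\,ds,\qquad
F_k(a):=a+\sum_{j\ne m}\beta_j^kr_j(a).
\]
As $|\beta^k_j|\le h$, the map $F_k$ is $(1+Ch)$-Lipschitz on $B(0,R/2)$. As $z$ and the $r_j$ are Lipschitz, $z_{k+1}=F_k(z_k)+O(h^2)$. So there is $C_2$, independent of $N$ and $k$, such that for $a\in B(0,R/2)$ and $a'\in\R^n$,
\begin{equation}\label{euler}
|a'-F_k(a)|\le C_1h^2\ \Longrightarrow\ |a'-z_{k+1}|+h\le(1+C_2h)\big(|a-z_k|+h\big).
\end{equation}
Assume that $N$ is so large that $2e^{C_2}h\le R/4$. We construct $\vph_0,\dots,\vph_N\in C^1([0,L];\R^n)$ with
\begin{equation}\label{ind}
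\|\vph_k'\|_\infty\le h/\tau_k,\qquad |\vph_k(0)-z_k|+h\le2h(1+C_2h)^k .
\end{equation}
The function $\vph_0:=\vph$ satisfies \eqref{ind}, since $\nu=h/\tau_0\le h$. Suppose that \eqref{ind} holds for some $k<N$. Then
\begin{equation}\label{close}
|\vph_k(0)-z_k|\le2e^{C_2}h\le R/4,
\end{equation}
so $\vph_k(0)\in B(0,R/2)$. Proposition \ref{step}, with $\tau=\tau_k$ and $\beta_j=\beta_j^k$, gives a solution $u^k$ starting from $\vph_k$. Let $\vph_{k+1}:=u^k(\tau_k,\cdot)$. The first inequality of \eqref{ind} for $k+1$ follows from \eqref{step1}, because $C_1/\tau_k=1/\tau_{k+1}$. The second follows from \eqref{step2} and \eqref{euler}.

Run $u^0,\dots,u^{N-1}$ one after the other to obtain a solution $u$ on $[0,T_1]\times[0,L]$. By \eqref{step1}, \eqref{close} and $C_1h/\tau_k=h/\tau_{k+1}\le h$,
\[
\|u^k(t,\cdot)-z_k\|_{C^1}\le(C_1+2e^{C_2}+1)h\qquad\forall t\in[0,\tau_k].
\]
Since $|z_{N-1}-z(1)|\le Ch$, both conclusions hold once $N$ is large enough, depending on $\eta$ but not on $\vph$.
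\end{proof}

\begin{rem}
The factor $C_1^N$ lost on the slopes affects only $T_1$ and $\nu$. The error in the state is multiplied by just $1+C_2h$ at each step. This is because each step is centered at the value $\vph_k(0)$ actually reached, so that two solutions of \eqref{sys} never have to be compared.
\end{rem}

\section{Proof of Theorem \ref{main}}

We need to reach exactly a constant state at which no speed vanishes. The next proposition is a weak form of the theorem of Li and Rao \cite{LiRao}. We follow their method, with Cauchy problems in place of mixed problems.

\begin{prop}\label{exact}
Let $b\in\Omega$ satisfy $\la_i(b)\ne0$ for all $i$. There are $T_2,\eta_0>0$ and $C_3\ge1$ such that, if $0<\eta\le\eta_0$ and $\|\vph-b\|_{C^1([0,L])}\le\eta$, system \eqref{sys} has a solution on $[0,T_2]\times[0,L]$ with
\[
u(0,\cdot)=\vph,\qquad u(T_2,\cdot)=b,\qquad
\|u(t,\cdot)-b\|_{C^1}\le C_3\eta\quad\forall t\in[0,T_2].
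\]
\end{prop}

\begin{proof}
For states near $b$, system \eqref{sys} is equivalent to
\begin{equation}\label{side}
u_x+A(u)^{-1}u_t=0 .
\end{equation}
Theorem \ref{cauchy} applies at $u^0=b$ both to \eqref{sys} and, with $t$ and $x$ exchanged, to \eqref{side}. Let $\Lambda$ be the constant that it provides for \eqref{side}, and put $\tau:=\Lambda L$. In this proof $C$ may depend on $b$ and $L$, and $\eta_0$ is taken small enough for each application of Theorem \ref{cauchy}.

By \eqref{ext} and Theorem \ref{cauchy}(i), system \eqref{sys} has a solution $v$ on $[-2\tau,2\tau]\times\R$ with $v(0,\cdot)=\wt\vph$ and $|v-b|+|v_t|\le C\eta$. Fix $\zeta\in C^1(\R)$, supported in $(-2\tau,2\tau)$ and equal to $1$ on $[-\tau,\tau]$. Set
\[
g(t):=b+\zeta(t)\big(v(t,0)-b\big),
\]
with $g(t)=b$ for $|t|\ge2\tau$. Then $\|g-b\|_{C^1(\R)}\le C\eta$. By Theorem \ref{cauchy}(i), system \eqref{side} has a solution $u$ on $\R\times[0,L]$ with $u(\cdot,0)=g$ and $|u-b|+|u_x|\le C\eta$. It also solves \eqref{sys}.

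The triangle $\Delta(t_0):=\{x\ge0,\ |t-t_0|+\Lambda x\le\tau\}$ has base $[t_0-\tau,t_0+\tau]\times\{0\}$ and contains $\{t_0\}\times[0,L]$. We have $u=v$ on the base of $\Delta(0)$ and $u=b$ on the base of $\Delta(3\tau)$. Both $v$ and the constant $b$ solve \eqref{side}, so by Theorem \ref{cauchy}(ii) these equalities hold on the whole triangles. Thus $u(0,\cdot)=\vph$ and $u(3\tau,\cdot)=b$ on $[0,L]$, and we take $T_2:=3\tau$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\delta>0$ and let $R$ be as in Section 2. The solution of \eqref{ode} satisfies $|dz/ds|\le C\|\alpha\|_{L^\infty}$ as long as it stays in $B(0,R)$. Hence (H), with $\vep$ small, provides $\alpha$ and $z$ such that
\[
\|\alpha\|_{L^\infty}\le1,\qquad \|z\|_\infty\le\min(R/4,\delta/2),\qquad \la_m(z(1))\ne0 .
\]
No speed vanishes at $b:=z(1)$. Take $T_2,\eta_0,C_3$ from Proposition \ref{exact}, and let $\eta:=\min(\eta_0,\delta/(2C_3))$. For this $\eta$, take $T_1$ and $\nu$ from Proposition \ref{polygon}, and let $T_0:=T_1+T_2$. Applying Proposition \ref{polygon} and then Proposition \ref{exact}, we find for every $\vph$ with $\|\vph\|_{C^1}\le\nu$ a solution $u^\vph$ on $[0,T_0]\times[0,L]$ such that
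\[
u^\vph(0,\cdot)=\vph,\qquad u^\vph(T_0,\cdot)=b,\qquad
\|u^\vph(t,\cdot)\|_{C^1}\le\delta\quad\forall t\in[0,T_0].
\]
Now let also $\|\psi\|_{C^1}\le\nu$, and put $\check\psi(x):=\psi(L-x)$ and $T:=2T_0$. System \eqref{sys} is invariant under $(t,x)\mapsto(T-t,L-x)$. Therefore
\[
u(t,x):=\begin{cases}
u^\vph(t,x),&0\le t\le T_0,\\
u^{\check\psi}(T-t,L-x),&T_0\le t\le T,
\end{cases}
\]
is a solution, both pieces being equal to $b$ at $t=T_0$. It goes from $\vph$ to $\psi$ and satisfies $\|u(t,\cdot)\|_{C^1}\le\delta$ for all $t\in[0,T]$. \qed

\section{Some models}

The following two examples come from \cite{CGW}, which also treats isentropic gases and traffic flow and gives Lie bracket criteria for (H). In each case we exhibit a path $z$ that the construction of Section 2 can follow.

\medskip
\noindent{\bf Model 1:} Saint-Venant equations at a critical state. The unknowns are the height $H>0$ and the velocity $V$, and $g$ is the gravity constant. We have
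\[
A=\begin{pmatrix}V&H\\ g&V\end{pmatrix},\qquad
\la_{1}=V-\sqrt{gH},\qquad \la_{2}=V+\sqrt{gH},\qquad r_2=(H,\sqrt{gH})^{tr}.
\]
At a state with $V^*=\sqrt{gH^*}$ we have $m=1$. For $\alpha_2\equiv\vep$,
\[
\frac{d}{ds}\la_1(z)=\vep\,\nabla\la_1\cdot r_2=\frac{\vep}{2}\sqrt{gH}>0 .
\]
So (H) holds, and the flow is made slightly supercritical.

\medskip
\noindent{\bf Model 2:} Full gas dynamics in Eulerian coordinates, at rest. The unknowns are the density $\rho>0$, the velocity $V$ and the entropy $S$. If $c>0$ is the sound speed, the characteristic speeds are $V-c$, $V$, $V+c$, and
\[
r_1=(\rho,-c,0)^{tr},\qquad r_3=(\rho,c,0)^{tr}.
\]
At $(\rho^*,0,S^*)$ we have $m=2$. The control $\alpha_3=-\alpha_1\equiv\vep$ gives $z(s)=(\rho^*,2\vep c^*s,S^*)$, where $c^*$ is the sound speed at the equilibrium. So (H) holds, and the gas is slowly set in motion at nearly constant density and entropy.

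\end{document}
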